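\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}

\DeclareMathOperator{\form}{form}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\F}{\mathfrak F}
\newcommand{\HH}{\mathfrak H}
\newcommand{\X}{\mathfrak X}
\newcommand{\NN}{\mathfrak N}
\newcommand{\FF}{\mathbf F}
\newcommand{\epi}{\twoheadrightarrow}
\newcommand{\iso}{\simeq}
\newcommand{\normal}{\unlhd}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2.6em,itemsep=2pt}

\title{On a problem of A.~N.~Skiba concerning\\ products of indecomposable formations}
\author{Claude}
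\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The product $\F\HH$ of two formations of finite groups consists of the
groups whose $\HH$-residual lies in $\F$. A non-trivial formation is
indecomposable if it is not a product of two non-trivial formations.
A.~N.~Skiba asked whether the indecomposable formations generate a free
semigroup (Problem~10.58 of the \emph{Kourovka Notebook}). We prove that
they do: a factorization into indecomposable formations is always unique.
We also prove that such a factorization exists for every formation
satisfying a non-trivial law. This gives the analogue for formations of
the Neumann--Shmel'kin theorem on varieties of groups. The main step
concerns the free profinite group of countable rank. If two incomparable
normal subgroups of it are free, and the $\F_1$-residual of the first
equals the $\F_2$-residual of the second, then $\F_1=\F_1\X$ for some
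non-trivial formation $\X$.
\end{abstract}

\begingroup
\renewcommand{\thefootnote}{}
\footnotetext{\textit{Keywords:} finite group, product of formations,
indecomposable formation, free profinite group, wreath product.\newline
\textit{Mathematics Subject Classification (2020):} 20D10, 20E18, 20E22, 20F17.}
\endgroup

\section{Introduction}

By a \emph{formation} we mean a non-empty class of finite groups closed
under homomorphic images and finite subdirect products. For a formation
$\F$, the \emph{residual} $G^\F$ is the least normal subgroup of $G$ with
quotient in $\F$. The (Gasch\"utz) \emph{product} of formations is
\[
 \F\HH=\{G: G^\HH\in\F\},
\]
and $G^{\F\HH}=(G^\HH)^\F$. This operation makes the formations into a
monoid, whose identity is the formation $(1)$ of trivial groups. General
references are \cite{DH}, \cite{ShS} and \cite{Skiba}.

A formation $\F\ne(1)$ is called \emph{indecomposable} if
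\[
 \F=\F_1\F_2\quad\Longrightarrow\quad \F_1=(1)\ \text{ or }\ \F_2=(1).
\]
In particular, a non-trivial idempotent, such as the formation $\NN_p$ of
all finite $p$-groups, is decomposable.

B.~H.~Neumann, H.~Neumann and P.~M.~Neumann \cite{NNN} and, independently,
Shmel'kin \cite{Shmelkin} proved that the proper varieties of groups form
a free monoid, with the indecomposable varieties as free generators (see
also \cite[Chapter~2]{HN}). The proper formations do not form a free
monoid, because of the idempotents. Their factorizations have been
studied mainly when the product is generated, in a suitable sense, by one
group. Skiba described the factorizations of one-generated saturated
formations \cite{Skiba}. One-generated composition formations were
treated by Guo and Skiba \cite{GS}, and one-generated $\X$-local
formations by Ballester-Bolinches and Calvo \cite{BC}.

In Problem~10.58 of the \emph{Kourovka Notebook} \cite{Kourovka}, Skiba
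asked whether the subsemigroup generated by the indecomposable formations
is free. In Problem~18.93 he returned to factorizations into
indecomposable formations, for subformations of a one-generated saturated
formation. We know of no earlier solution of either problem. Our first
theorem answers Problem~10.58, and with it the uniqueness question in
Problem~18.93.

\begin{maintheorem}\label{thm:A}
Let $\F_1,\dots,\F_r$ and $\HH_1,\dots,\HH_s$ be indecomposable
formations such that
\[
 \F_1\cdots\F_r=\HH_1\cdots\HH_s .
\]
Then $r=s$ and $\F_i=\HH_i$ for all $i$. Thus the indecomposable
formations freely generate a free semigroup.
\end{maintheorem}

No solubility, saturation or closure under subgroups of any kind is
assumed here. A factorization into indecomposable formations need not
exist (Example~\ref{ex:existence}), but it does under the hypothesis used
for varieties. We say that $\F$ \emph{satisfies a law} if some non-trivial
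element of a free group is a law of every group in $\F$.

\begin{maintheorem}\label{thm:B}
The formations satisfying a law form a free monoid, freely generated by
its indecomposable members. In particular, every formation $\F\ne(1)$ of
bounded exponent or bounded derived length is a product of indecomposable
formations in exactly one way.
\end{maintheorem}

The wreath product arguments for varieties use closure under subgroups.
For formations, even the inclusion $\F\subseteq\F\HH$ can fail: if $\F$
is generated by $S_3$ and $\HH$ by $C_2$, then $S_3\notin\F\HH$. Hence it
is not enough to embed a group in a wreath product; one has to know the
image exactly.

We obtain this control in the free profinite group $\Gamma$ of countable
rank. An equality $\F_1\HH_1=\F_2\HH_2$ becomes $M^{\F_1}=N^{\F_2}$, where
$M=\Gamma^{\HH_1}$ and $N=\Gamma^{\HH_2}$. Suppose that $M$ and $N$ are
free and incomparable, and consider an epimorphism from $M\cap N$ onto a
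finite group. We modify it twice, first preserving a finite image of $M$
and then a finite image of $N$, and arrive at a full wreath product. The
only parts that cannot be modified are the non-abelian simple quotients
which extend to $MN$. From this we deduce that $\F_1=\F_1\X$ for an
explicit formation $\X\neq(1)$ (Proposition~\ref{prop:absorb}).

Several ingredients are known. Characteristic subgroups of free profinite
groups and their connection with formations were studied by Mel'nikov
\cite{Mel82}. Lemmas~\ref{lem:linear}(i) and~\ref{lem:free} belong to his
theory of normal subgroups \cite{Mel78}, and we prove them only to keep
the paper self-contained. Commutators in wreath products are a standard
means of studying two incomparable normal subgroups of a free profinite
group; see Jarden and Lubotzky \cite{JL} and Haran \cite{Haran}. The idea
of recovering a normal subgroup of a free group from a verbal subgroup of
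it goes back to Auslander and Lyndon \cite{AL}. The existence part of
Theorem~\ref{thm:B} follows the argument for varieties. The new part of
the proof is in Sections~\ref{sec:two} and~\ref{sec:pairs}. The
classification of finite simple groups is not used.

Section~\ref{sec:prelim} contains notation and lemmas on wreath products
and lifting. Section~\ref{sec:normal} deals with normal subgroups of
$\Gamma$. The two modifications are carried out in Section~\ref{sec:two},
and $\X$ is constructed in Section~\ref{sec:pairs}. Theorems~\ref{thm:A}
and~\ref{thm:B} are proved in Sections~\ref{sec:A} and~\ref{sec:B}.
Appendix~\ref{app} gives examples showing that our hypotheses are needed.

\section{Preliminaries}\label{sec:prelim}

Subgroups of profinite groups are understood to be closed, and
homomorphisms and cocycles to be continuous. A \emph{cocycle} satisfies
$c(xy)=c(x)+xc(y)$. If $Y\normal P$, a statement holds for all
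\emph{sufficiently large} finite quotients of $P/Y$ if, for some open
subgroup $U_0\geq Y$, it holds for all $P/U$ with $U$ open and normal and
$Y\leq U\leq U_0$.

For a profinite group $G$, the residual $G^\F$ is the intersection of the
open normal subgroups with quotient in $\F$. Passing to finite quotients,
we get $f(G^\F)=f(G)^\F$ for every homomorphism $f$, and
$G^{\F\HH}=(G^\HH)^\F$.

Let $\Gamma$ be the free profinite group on a countably infinite set
converging to $1$. We call a profinite group \emph{free} if it is
isomorphic to $\Gamma$. Every finite group is a quotient of $\Gamma$, so
$\Gamma^\F$ determines $\F$. We use the following standard facts (see
\cite{FJ,RZ}).

\begin{enumerate}[label=(F\arabic*)]
\item (Iwasawa's theorem.) A second countable profinite group $Y$ is free
if and only if every epimorphism $Y\epi G$ lifts to an epimorphism
$Y\epi\widehat G$ along every epimorphism $\widehat G\epi G$ of finite
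groups. The same back-and-forth argument shows that any two epimorphisms
from $\Gamma$ onto a given finite group differ by an automorphism of
$\Gamma$.
\item Open subgroups of $\Gamma$ are free.
\item A homomorphism from a normal subgroup $Y$ of a profinite group to a
finite group extends, with the same image, to an open normal subgroup
containing $Y$. Two extensions agree on a smaller such subgroup.
\item If $Y$ is a subgroup of $\Gamma$, then every homomorphism $Y\to G$
lifts to a homomorphism along every epimorphism $\widehat G\epi G$ of
finite groups. Applied to semidirect products, this shows that cocycles
lift along epimorphisms of finite $Y$-modules.
\end{enumerate}

A finite group is \emph{semisimple} if it is a direct product, possibly
empty, of non-abelian simple groups. For a finite group $G$, let $G^*$ be
the least normal subgroup with semisimple quotient, and let $G'$ be the
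derived subgroup. The formation generated by $G$ is denoted by
$\form(G)$. If $S$ is simple, $\form(S)$ consists of the direct powers of
$S$.

\begin{lemma}\label{lem:simple}
Let $G$ be a finite group.
\begin{enumerate}
\item Let $H\normal G$ and $H\leq G^*$. If $H$ normalizes a subgroup $Y$
and $YH=YG'=G$, then $Y=G$.
\item If $A\normal G$, then $A/(A\cap G^*)$ is semisimple, and every
epimorphism from $A$ onto a simple group which kills $A\cap G^*$ extends
to $G$.
\item Let $A\normal G$, and let $\varphi:A\epi S$ with $S$ non-abelian
simple. Then $\varphi$ extends to a homomorphism $G\to S$ if and only if
$G$ normalizes $\ker\varphi$ and induces only inner automorphisms on
$A/\ker\varphi$. The extension is unique. This also holds for
profinite~$G$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $Y$ is normal and $G/Y$ has no simple quotient. In (ii),
$AG^*/G^*$ is a product of some of the simple factors of $G/G^*$. In
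(iii), an extension must send $x\in G$ to the unique element of $S$
inducing the same automorphism as $x$. If such elements exist, this rule
defines an extension.
\end{proof}

In the regular wreath product $A\wr K=A^K\rtimes K$ of finite groups, we
let $K$ act by $(x\phi)(k)=\phi(kx)$. We write $\pi_K:A^K\to A$ for
evaluation at $1$, and call it the \emph{first coordinate}. For
$B\normal A$, put
\[
 A\wr_BK=\{\phi x\in A\wr K:\ \phi\text{ is constant modulo }B\}.
\]
Then $(A\wr_BK)/B^K\iso A/B\times K$.

\begin{lemma}\label{lem:wreath}
Let $K\ne1$ and $B\normal A$. Suppose that $Y\leq A\wr K$ maps onto $K$
and is normalized by $B^K$. Then $Y\cap B^K$ contains $[B^K,Y]$, is mapped
onto $B$ by $\pi_K$, and lies in $Y^*$. In particular,
$B^K\leq(A\wr_BK)^*$.
\end{lemma}

\begin{proof}
Put $H=Y\cap B^K$; clearly $[B^K,Y]\leq H$. Let $B_k$ be the copy of $B$
in coordinate $k$, let $b,b_1\in B_k$, and take $y\in Y\setminus A^K$.
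The element $[b,y]=b^{-1}b^y$ has $k$-th coordinate $b^{-1}$, and
$[[b,y],b_1]=[b^{-1},b_1]$. So $\pi_K(H)=B$ and $H'\leq(B')^K\leq H$.

Suppose that an epimorphism from $Y$ onto a non-abelian simple group $S$
is non-trivial on $H$. Then it maps $(B')^K$ onto $S$. The images of the
groups $B_k'$ are normal in $S$ and conjugate, so all of them equal $S$.
They also commute with one another, which is impossible as $|K|\geq2$.
\end{proof}

The next lemma is a form of the Kaloujnine--Krasner embedding.

\begin{lemma}\label{lem:induce}
Let $Y$ be a normal subgroup of a profinite group $P$, let $A$ be finite
and $B\normal A$. Let $\gamma:Y\to A$ and $q:P\to A/B$ be homomorphisms
which agree on $Y$ modulo $B$. For every sufficiently large finite
quotient $K$ of $P/Y$, the map $P\to A/B\times K$,
$x\mapsto(q(x),\bar x)$, lifts to a homomorphism $g:P\to A\wr_BK$ with
$\pi_Kg=\gamma$ on $Y$.
\end{lemma}

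\begin{proof}
Write $K=P/U$. By (F3), we may assume that $\gamma$ is defined on $U$ and
agrees there with $q$ modulo $B$. Choose representatives $t_k\in P$ of
the elements $k\in K$, and $a_k\in A$ with $a_kB=q(t_k)$, where $t_1=1$
and $a_1=1$. Put $g(x)=\phi_x\bar x$, where
\[
 \phi_x(k)=a_k^{-1}\,\gamma(t_k\,x\,t_{k\bar x}^{-1})\,a_{k\bar x}.
\]
Then $\phi_{xy}(k)=\phi_x(k)\phi_y(k\bar x)$ and $\phi_x(k)B=q(x)$, and
$\phi_x(1)=\gamma(x)$ for $x\in Y$.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $P\normal\Gamma$, and let $X\subseteq P$ be finite. Let $\Omega$ be a
finite group, $H\normal\Omega$, and let $g:P\to\Omega/H'$ be a
homomorphism. There is a homomorphism $f:P\to\Omega$ such that
\begin{enumerate}
\item $f$ agrees with $g$ modulo $H$ on $P$, and modulo $H'$ on $X$;
\item $H$ normalizes $f(Y)$ whenever $Y\normal\Gamma$ and $Y\leq P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $\Omega$ by a subgroup, we may assume that $g$ is surjective
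modulo $H$. Extend $g$ to an open normal subgroup $U\geq P$ of $\Gamma$.
By (F2), $U$ is free on a sequence converging to $1$, and $g$ kills almost
all of its terms. Among the terms killed, choose infinitely many disjoint
blocks of size $|H/H'|$. Let $g_j:U\to\Omega/H'$ map the $j$-th block onto
$H/H'$ and agree with $g$ on the other free generators. Then $g_j=c_jg$
for a cocycle $c_j:U\to H/H'$, where $U$ acts through $g$.

For some $i\ne j$, the cocycles $c_i$ and $c_j$ agree on $X$. The
homomorphism $(c_i-c_j)g$ maps $U$ onto $\Omega/H'$ and agrees with $g$ on
$X$. By (F1), it lifts to an epimorphism $U\epi\Omega$. Let $f$ be the
restriction of this epimorphism to $P$. Then (i) holds, and (ii) holds
because $Y\normal U$.
\end{proof}

We also apply Lemma~\ref{lem:lift} to homomorphisms $g:P\to\Omega$, after
reducing them modulo $H'$.

\section{Normal subgroups of \texorpdfstring{$\Gamma$}{Gamma}}\label{sec:normal}

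\begin{lemma}\label{lem:linear}
Let $M\normal\Gamma$, let $p$ be a prime, and suppose that the
$\Gamma$-module $V=M/M'M^p$ is non-zero.
\begin{enumerate}
\item $V$ is infinite.
\item If $N\normal\Gamma$ and $N\nleq M$, then $[V,N]$ is infinite. If
moreover $NM/M$ is infinite, then $[V,N]$ has an infinite subgroup
intersecting
\[
 V_2=\{v\in V:(n_1-1)(n_2-1)v=0\text{ for all }n_1,n_2\in N\}
\]
trivially.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with the following claim.

\smallskip
$(*)$ \emph{If $M\leq P\normal\Gamma$ and the Sylow $p$-subgroups of $P/M$
are infinite, then $V$ has no non-zero finite $P$-submodule.}
\smallskip

Otherwise some $v\ne0$ is fixed by an open normal subgroup $U\geq M$ of
$P$. Choose $\theta:V\to\FF_p$ with $\theta(v)\ne0$. After shrinking $U$,
we may assume that $\theta$, viewed as a homomorphism on $M$, extends to
$U$. The group $U/M$ has a finite quotient $Y$ of order divisible by $p$.
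By (F4), $\theta$ lifts along the summation map $\FF_p^Y\to\FF_p$ to a
cocycle $s:U\to\FF_p^Y$. Its restriction to $M$ induces a
$U$-homomorphism $V\to\FF_p^Y$. So $s(v)$ is a constant function, and its
sum $\theta(v)$ is zero. This contradiction proves $(*)$.

(i) If the Sylow $p$-subgroups of $\Gamma/M$ are infinite, use $(*)$.
Otherwise $U/M$ is a pro-$p'$ group for some open subgroup $U\geq M$.
Then $M$ maps onto $U/U'U^p$, which is infinite by (F2).

(ii) Put $P=MN$. There are three cases.

\emph{(1) The Sylow $p$-subgroups of $P/M$ are infinite.}
By $(*)$, $N$ fixes no non-zero element of $V$. Hence $V_2=0$ and
$[V,N]\ne0$, and $[V,N]$ is infinite by $(*)$.

\emph{(2) They are finite, and $P/M$ is not a $p$-group.}
Choose $n\in N\setminus M$ generating a pro-$p'$ group. Choose an open
normal subgroup $U\geq M$ of $\Gamma$ such that $n\notin U$ and
$(P\cap U)/M$ is a pro-$p'$ group. For any $k$, lift
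$\Gamma\epi\Gamma/U$ to $f:\Gamma\epi C_p^k\wr(\Gamma/U)$. Let $W=f(U)$ be
the base group. Then
\[
 [W,f(n)]\leq f(N)\cap W=f(N\cap U)\leq f(M).
\]
By coprime action, $[W,f(n),f(n)]=[W,f(n)]$, and this group has order at
least $p^k$. As $k$ is arbitrary, $[V,n]$ is infinite. Again by coprime
action, $n-1$ is injective on $[V,n]$. So $[V,n]\cap V_2=0$.

\emph{(3) $P/M$ is a finite $p$-group.}
By (i), $P/P'P^p$ is infinite. Since $M$ is open in $P$, for any $k$
there is an epimorphism $P\epi C_p^k\times C_p$ mapping $M$ onto
$C_p^k\times1$. The target is the Frattini quotient of $C_p^k\wr C_p$, so
by (F4) this map lifts to an epimorphism onto the wreath product. The
image of $M$ is a submodule of the base group $W$ which covers
$W/[W,C_p]$, and so it equals $W$. Hence $|[V,N]|\geq|[W,C_p]|\geq p^k$.
\end{proof}

Call a formation $\F$ \emph{left-reduced} if $\X\F=\F$ implies $\X=(1)$,
and \emph{right-reduced} if $\F\X=\F$ implies $\X=(1)$. An indecomposable
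formation has both properties.

\begin{lemma}\label{lem:free}
A formation $\HH$ is left-reduced if and only if $\Gamma^\HH$ is free.
Consequently, products of left-reduced formations are left-reduced.
\end{lemma}

\begin{proof}
Put $M=\Gamma^\HH$. If $M$ is free and $\X\HH=\HH$, then $M^\X=M$, so
$\X=(1)$.

Now let $\HH$ be left-reduced, and let $S$ be a finite simple group. Since
$\HH\subsetneq\form(S)\HH$, there is a finite group $G$ such that $G^\HH$
is a non-trivial direct power of $S$. Hence $M$ maps onto $S$. In fact,
$M$ maps onto $S^k$ for every $k$. For abelian $S$ this is
Lemma~\ref{lem:linear}(i). For non-abelian $S$, the image $(G^k)^\HH$ of
$M$ in $G^k$ is a normal subdirect subgroup of $(G^\HH)^k$, and therefore
equals it.

We check the condition in (F1). Take epimorphisms $\varphi:M\epi G$ and
$\alpha:\widehat G\epi G$, with $\widehat G$ finite. Let $J$ be the
intersection of $\ker\alpha$ with all maximal normal subgroups of
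$\widehat G$. Then $\widehat G/J\iso G\times E$ over $G$, where $E$ is a
direct product of simple groups. There is an epimorphism $M\epi E^k$ with
$2^k>|G|$, and one of its coordinates maps $\ker\varphi$ onto $E$. So
$\varphi$ lifts to an epimorphism onto $\widehat G/J$. By (F4) and
Lemma~\ref{lem:lift}, this lifts further to a homomorphism into
$\widehat G$ whose image is normalized by $J$. The image is a normal
supplement to $J$, so it is $\widehat G$. Thus $M$ is free.

The last assertion follows from $\Gamma^{\F\HH}=(\Gamma^\HH)^\F$.
\end{proof}

\section{Incomparable subgroups with a common residual}\label{sec:two}

In this section and the next, $M$ and $N$ are free normal subgroups of
$\Gamma$, and $\F_1$, $\F_2$ are formations, such that
\begin{equation}\label{eq:standing}
 M\nleq N,\qquad N\nleq M,\qquad T:=M^{\F_1}=N^{\F_2}.
\end{equation}
Put $P=MN$ and $D=M\cap N$. Then $T\leq D$, $[M,N]\leq D$ and
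$P/D=M/D\times N/D$. The situation is symmetric in $(M,\F_1)$ and
$(N,\F_2)$. Sufficiently large quotients of $P/M$ and of $P/N$ are
non-trivial.

\begin{lemma}\label{lem:cover}
Let $G$ be a finite group, $J\normal G$ and $J\leq G^*$. Every epimorphism
$M\epi G/J$ lifts to an epimorphism $\rho:M\epi G$ with $J\leq\rho(D)$.
\end{lemma}

\begin{proof}
Since $M$ is free, there is a surjective lift $\rho_0:M\epi G$. Put
$H=[J,G]$ and $Z=J/H$, so that $Z$ is central in $G/H$. By
Lemma~\ref{lem:linear}(ii), the open subgroup $D_0=D\cap\ker\rho_0$ of $D$
has infinite image in $M/M'M^p$ for every $p$. Hence some homomorphism
from $M$ to the Frattini quotient of $Z$ is surjective on $D_0$. Lift it
to $\sigma:M\to Z$; then $\sigma(D_0)=Z$. The map
$x\mapsto\sigma(x)\rho_0(x)H$ is an epimorphism $M\epi G/H$ which lifts
the given one, and the image of $D$ contains $Z$. Lift it to
$\rho_1:M\epi G$.

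Lemma~\ref{lem:induce} gives a finite quotient $L\ne1$ of $P/M$ and a
homomorphism $g:P\to G\wr L$ with $\pi_Lg=\rho_1$ on $M$. Apply
Lemma~\ref{lem:lift} to $g$ and the normal subgroup $H^L$. Let $f$ be the
resulting homomorphism, and put $\rho=\pi_Lf|_M$. Then $\rho$ agrees with
$\rho_1$ modulo $H$, and $H$ normalizes $\rho(M)$. As $H\leq G^*\cap G'$,
Lemma~\ref{lem:simple}(i) shows that $\rho$ is surjective.

By Lemma~\ref{lem:wreath}, $\pi_L(f(N)\cap H^L)=H$. Since
$[f(N),f(M)]\leq f(D)$, we get $[H,G]\leq\rho(D)$. Put
$J_1=J\cap\rho(D)\normal G$. Then $J=J_1H$, and so
$H=[J_1H,G]\leq J_1[H,G]=J_1$. Therefore $J=J_1$.
\end{proof}

\begin{lemma}\label{lem:cocycle}
Assume that $N/D$ is infinite or that $P/D$ is finite. Let $Z$ be a finite
abelian group of square-free exponent. Every sufficiently large finite
quotient $L$ of $P/M$ has the following property.

Let $W$ be a finite $P$-module, and let $\varepsilon:W\to Z^L$ be a
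$P$-homomorphism whose image contains $[Z^L,L]$. Let $X\subseteq P$ be
finite, and let $D_0\leq D$ be open of index at most $|Z|$. Then there is
a cocycle $c:P\to W$ with
\[
 c(X)\subseteq[W,N],\qquad \pi_L\varepsilon c(D_0)=Z.
\]
\end{lemma}

\begin{proof}
The group $M$ acts trivially on $Z^L$, so cocycles $P\to Z^L$ restrict to
homomorphisms on $M$. Let $r=2$ if $N/D$ is infinite, and $r=1$ if $P/D$
is finite. Put $I_1=[Z^L,L]$ and $I_2=[Z^L,L,L]$.

\emph{(1) Given $k$, for all sufficiently large $L$ there are cocycles
$s_1,\dots,s_k:P\to I_r$ such that $(\pi_Ls_1,\dots,\pi_Ls_k)$ maps $D$
onto $Z^k$.}
Since $Z$ is a product of groups of prime order, it suffices to treat
$Z=\FF_p$. Let $V=M/M'M^p$, and consider the functionals
\begin{equation}\label{eq:functionals}
 v\longmapsto\theta\bigl((n_1-1)\cdots(n_r-1)v\bigr)
 \qquad(\theta:V\to\FF_p,\quad n_i\in N).
\end{equation}
Their restrictions to the image $\overline D$ of $D$ in $V$ span an
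infinite-dimensional space. For $r=2$ this follows from
Lemma~\ref{lem:linear}(ii), because $[V,N]\leq\overline D$ and the common
kernel is $V_2$. For $r=1$ the common kernel is $C_V(N)$. It has infinite
index, because $[V,N]$ is infinite and $N$ acts through a finite group,
while $\overline D$ has finite index.

It remains to realize each functional \eqref{eq:functionals} as the first
coordinate on $M$ of a cocycle into $I_r$. For sufficiently large $L$, the
construction in Lemma~\ref{lem:induce} gives a cocycle $s:P\to\FF_p^L$
with $s(x)(\bar n)=\theta(nxn^{-1})$ for $x\in M$ and $n\in N$. The left
translations $(\tau_n\phi)(l)=\phi(\bar nl)$ commute with the action of
$P$. So $(\tau_{n_r}-1)\cdots(\tau_{n_1}-1)s$ is a cocycle, and it has the
required first coordinate. Identify $\FF_p^L$ with the group algebra of
$L$. The values of this cocycle lie in the $r$-th power of the
augmentation ideal, which is $I_r$.

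\emph{(2) There are cocycles $c_1,\dots,c_m:P\to W$, where $m=|Z|$, such
that $c_i(X)\subseteq[W,N]$ and $(\pi_L\varepsilon c_i)_i$ maps $D$ onto
$Z^m$.}
If $r=2$, choose $L$ according to (1) with $k=m$. Since
$I_2\leq\varepsilon([W,N])$, the $s_i$ lift by (F4) to cocycles with
values in $[W,N]$.

If $r=1$, take $L=P/M$. Then (1) holds for this $L$ and all $k$. Lift the
$s_i$ to cocycles into $W$. When $k$ is large, some $m+1$ of the lifts
agree on $X$. Subtract one of these from the other $m$.

Finally, if none of the maps $\pi_L\varepsilon c_i$ were surjective on
$D_0$, the image of $D_0$ in $Z^m$ would have index at least $2^m>|Z|$.
So one of the $c_i$ is as required.
\end{proof}

Let $\delta:D\epi A$ be an epimorphism onto a finite group. Consider those
epimorphisms $\varphi$ from $A$ onto non-abelian simple groups for which
$\varphi\delta$ extends to $P$, and let $B_\delta$ be the intersection of
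their kernels. Then $A/B_\delta$ is semisimple, and $D\epi A/B_\delta$
extends to $P$. By Lemma~\ref{lem:simple}(iii), $\varphi\delta$ extends to
$P$ if and only if it extends both to $M$ and to $N$.

\begin{proposition}\label{prop:invariance}
Let $\delta,\delta':D\epi A$ be epimorphisms onto a finite group with
$B_\delta=B_{\delta'}$. Then $\delta(T)=1$ if and only if $\delta'(T)=1$.
\end{proposition}

\begin{proof}
By symmetry, we may assume that $N/D$ is infinite or that $P/D$ is finite.
Put $B=B_\delta$. It suffices to prove that, for all sufficiently large
finite quotients $K$ of $P/N$,
\begin{equation}\label{eq:normalform}
 \delta(T)=1\quad\Longleftrightarrow\quad A\wr_BK\in\F_1 .
\end{equation}
Let $Q=A/B$, and let $q:P\to Q$ extend $\delta$ modulo $B$; thus $q(D)=Q$.
Let $Z$ be the Frattini quotient of the abelian group $B/[B,A]$.

\emph{(1) Passing from $M$ to $N$.}
Choose an epimorphism $\rho_0:M\epi R$ onto a finite group such that
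$q|_M$ factors through $\rho_0$, and $\delta=\beta\rho_0|_D$ for some
$\beta:R_D\epi A$, where $R_D=\rho_0(D)$. Put
\[
 R_0=\beta^{-1}(B),\qquad R_1=R_D\cap R^*,\qquad B_1=\beta(R_1).
\]
The group $R_0$ is the intersection of $R_D$ with the kernel of $R\epi Q$.
So $R_1\leq R_0\normal R$ and $R/R_0\iso Q\times R/R_D$. Also $B_1\leq B$,
and $A/B_1$ is semisimple.

The map $M\to R/R_0$ extends to $P$: use $q$ on the first factor and
$P\to P/N\iso M/D\to R/R_D$ on the second. Choose a finite quotient
$L\ne1$ of $P/M$ which is large enough for Lemma~\ref{lem:cocycle},
applied to $Z$, and for Lemma~\ref{lem:induce}, applied to $\rho_0$ and
this extension. We get $g_0:P\to R\wr_{R_0}L$ with $\pi_Lg_0=\rho_0$ on
$M$.

Apply Lemma~\ref{lem:lift} to $g_0$, the normal subgroup $R_1^L$, and a
finite subset of $M$ which $\rho_0$ maps onto $R$. Let $f_0$ be the
resulting homomorphism. The group $\pi_Lf_0(M)$ is normalized by $R_1$ and
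supplements $R_1'$, so it equals $R$ by Lemma~\ref{lem:simple}(i). Hence
$\pi_Lf_0(T)=R^{\F_1}=\rho_0(T)$.

Since $N$ maps trivially to $R/R_D$, we have $f_0(N)\leq R_D\wr_{R_0}L$.
Applying $\beta$ in every coordinate, we obtain a homomorphism
\[
 \gamma:N\to A\wr_BL,\qquad C:=\gamma(N).
\]
It lifts the epimorphism $N\epi Q\times L$, $x\mapsto(q(x),\bar x)$. The
group $B_1^L$ normalizes $C$, and $\pi_L\gamma$ agrees with $\delta$ on
$D$ modulo $B_1$. Since $T=N^{\F_2}$, we also have
\begin{equation}\label{eq:transfer}
 \pi_L(C^{\F_2})=\pi_L\gamma(T)=\beta\rho_0(T)=\delta(T).
\end{equation}

\emph{(2) Put $C_A=C\cap A^L$, $C_0=C\cap B^L$ and $C_1=C_A\cap C^*$. Then
$\pi_L(C_1)=B$.}
As $C/C_0\iso Q\times L$ and $Q$ is semisimple, $C_1\leq C_0$. So
$\pi_L(C_1)\leq B$. By Lemma~\ref{lem:wreath},
\begin{equation}\label{eq:C1}
 [B_1^L,C]\leq C\cap B_1^L\leq C_1,\qquad B_1\leq\pi_L(C_1).
\end{equation}
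Since $\gamma(D)\leq C_A$, it follows that $\pi_L(C_A)=A$. Thus
$A/\pi_L(C_1)$ is a quotient of the semisimple group $C_A/C_1$.

Let $\varphi$ be an epimorphism from $A$ onto a simple group which kills
$\pi_L(C_1)$. Then $\varphi$ kills $B_1$, and on $D$ we have
$\varphi\delta=\varphi\beta\rho_0=\varphi\pi_L\gamma$. By
Lemma~\ref{lem:simple}(ii), $\varphi\beta$ extends to $R$ and
$\varphi\pi_L$ extends to $C$. So $\varphi\delta$ extends to $M$ and to
$N$, and hence to $P$. Therefore $\varphi$ kills $B$, which proves (2).

\emph{(3) Passing from $N$ back to $M$.}
Let $K\ne1$ be any sufficiently large finite quotient of $P/N$, and put
\[
 \Omega=C\wr_{C_0}K,\qquad H=C_1^K\normal\Omega,\qquad G=A\wr_BK.
\]
By Lemma~\ref{lem:induce}, the map $P\to Q\times L\times K$ lifts to
$g:P\to\Omega$ with $\pi_Kg=\gamma$ on $N$. Since $M$ maps trivially to
$L$, we have $g(M)\leq C_A\wr_{C_0}K$. Applying $\pi_L$ in every
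coordinate gives a homomorphism
\[
 \omega:C_A\wr_{C_0}K\to G,
\]
and $\omega(H)=B^K$ by (2). Moreover, $\omega g$ maps $M$ onto
$G/B^K=Q\times K$.

\emph{(4) Correcting the abelian quotient.}
Let $P$ act on $W=H/H'$ by conjugation through $g$. The inclusion
$C_1\leq B^L$ gives a map $C_1\to Z^L$. Summing it over the coordinates of
$H$, we get $\varepsilon:W\to Z^L$. This is a $P$-homomorphism, because
$A$ acts trivially on $Z$ and all coordinates of $g(x)$ have the same
image in $L$ as $x$. The group $B/B_1$ is perfect, so $B_1$ maps onto $Z$.
By \eqref{eq:C1}, $\varepsilon(W)$ contains $[Z^L,L]$.

Let $\overline G$ be the Frattini quotient of $G/G'$, written additively.
The map $B^K\to\overline G$ is the composite of the summation map
$B^K\to Z$ with a homomorphism $\iota:Z\to\overline G$. Let
$\mu:M\to\overline G$ be induced by $\omega g$. The group $\omega g(D)$
lies in $G\cap A^K$, whose quotient by $B^K$ is the perfect group $Q$.
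Hence $\mu(D)\leq\iota(Z)$, and $D_0=D\cap\ker\mu$ has index at most $|Z|$
in $D$.

Choose a finite set $X\subseteq N$ with $\gamma(X)=C$. Let $c:P\to W$ be a
cocycle given by Lemma~\ref{lem:cocycle}, and consider the homomorphism
$g_1=cg:P\to\Omega/H'$. It agrees with $g$ modulo $H$, and has the
following two properties.

First, the map $W\to C/C'$ induced by $\pi_K$ is $N$-invariant, since $N$
maps trivially to $K$. So it kills $[W,N]$, and hence $c(X)$. Therefore
$\pi_Kg_1$ maps $X$ onto $C/C'$.

Secondly, the map $M\to\overline G$ induced by $\omega g_1$ is
$\iota\pi_L\varepsilon c+\mu$. It maps $D_0$ onto $\iota(Z)$, and it is
surjective modulo $\iota(Z)$ by (3). So it maps some finite set
$X_1\subseteq M$ onto $\overline G$.

\emph{(5) Conclusion.}
Apply Lemma~\ref{lem:lift} to $g_1$, $H$ and $X\cup X_1$, obtaining
$f:P\to\Omega$. The group $\pi_Kf(N)$ is normalized by $C_1\leq C^*$, and
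it supplements both $C_1$ and $C'$ in $C$. The group $\omega f(M)$ is
normalized by $B^K\leq G^*$, and it supplements both $B^K$ and $G'$ in
$G$. By Lemma~\ref{lem:simple}(i),
\[
 \pi_Kf(N)=C,\qquad\omega f(M)=G.
\]
Together with \eqref{eq:transfer}, this gives
\[
 \pi_K(G^{\F_1})=\pi_K\omega f(T)=\pi_L\pi_Kf(T)=\pi_L(C^{\F_2})=\delta(T).
\]
Now $G^{\F_1}=\omega f(T)$ is a normal subgroup of $G$ contained in $A^K$.
It is therefore trivial exactly when its first coordinate is trivial, and
\eqref{eq:normalform} follows.
\end{proof}

\section{Good pairs and the formation \texorpdfstring{$\X$}{X}}\label{sec:pairs}

We keep the assumptions \eqref{eq:standing}. Let $A$ be a finite group and
$B\normal A$. Call the pair $(A,B)$ \emph{admissible} if $A/B$ is
semisimple and some homomorphism $P\to A/B$ is surjective on $D$. Call it
\emph{good} if there is an epimorphism $\delta:D\epi A$ with $B_\delta=B$
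and $\delta(T)=1$. We write $(A,B)\sim(A_1,B_1)$ if both pairs are good or
neither is. For a homomorphism $\lambda$ defined on a group containing
$D$, we abbreviate $B_{\lambda|_D}\normal\lambda(D)$ to $B_\lambda$.

\begin{lemma}\label{lem:test}
The following statements hold, and so do their analogues for $N$ and
$\F_2$.
\begin{enumerate}
\item Let $G$ be finite, $J\normal G$, $J\leq G^*$, and let
$\lambda:M\epi G/J$ with $\lambda(D)=E/J$. Let $\eta:E\epi A$ be an
epimorphism whose kernel contains no non-trivial normal subgroup of $G$.
Let $\bar\lambda:D\epi A/\eta(J)$ be the induced map, and put
$B/\eta(J)=B_{\bar\lambda}$. Then $G\in\F_1$ if and only if $(A,B)$ is
good.
\item Let $A$ be finite, $J\normal A$, and let $\lambda:M\to A/J$ be
surjective on $D$. Put $B/J=B_\lambda$. If $K\ne1$ is a finite quotient of
$M/D$, then $A\wr_JK\in\F_1$ if and only if $(A,B)$ is good.
\end{enumerate}
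\end{lemma}

\begin{proof}
(i) By Lemma~\ref{lem:cover}, $\lambda$ lifts to $\rho:M\epi G$ with
$\rho(D)=E$. Put $\delta=\eta\rho|_D$. Suppose that $\varphi$ maps $A$
onto a non-abelian simple group and that $\varphi\delta$ extends to $P$.
By Lemma~\ref{lem:simple}(iii), $\varphi\eta$ extends to $G$, and so it
kills $J$. It follows that $B_\delta=B$. Moreover,
$\delta(T)=\eta(G^{\F_1})$ is trivial exactly when $G\in\F_1$. Now apply
Proposition~\ref{prop:invariance}.

(ii) Apply (i) to $G=A\wr_JK$, its normal subgroup $J^K$, the epimorphism
$M\epi A/J\times K$, and $\eta=\pi_K$. Here $J^K\leq G^*$ by
Lemma~\ref{lem:wreath}.
\end{proof}

Let $\Sigma$ be the class of finite simple quotients of $M/D$; it is not
empty. Let $\Lambda$ be the class of finite non-abelian simple groups
$S\notin\Sigma$ such that every epimorphism $M\epi S$ extends to $P$.

The following observation will be used twice. Suppose that $S$ is
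non-abelian simple and that $e:M\epi S$ does not extend to $P$. Then
$e(D)=S$, since homomorphisms on $M/D$ extend to $P$. By the uniqueness in
Lemma~\ref{lem:simple}(iii), $e|_D$ does not extend to $P$ either. Hence,
for semisimple $Q$ and any $q:P\to Q$ with $q(D)=Q$,
\begin{equation}\label{eq:nonextend}
 (q,e)(D)=Q\times S,\qquad B_{(q,e)}=1\times S.
\end{equation}

\begin{lemma}\label{lem:remove}
Let $(A,B)$ be admissible, let $A_1\normal A$ with $S=A/A_1$ simple, and
put $B_1=A_1\cap B$. Then $(A_1,B_1)$ is admissible. If $S\in\Sigma$, or
if $S\in\Lambda$ and $B\nleq A_1$, then $(A,B)\sim(A_1,B_1)$.
\end{lemma}

\begin{proof}
The group $Q=A_1/B_1\iso A_1B/B$ is a direct factor of $A/B$. So there is
$q:P\to Q$ with $q(D)=Q$, and $(A_1,B_1)$ is admissible. We have
$A/B_1=Q\times S$. Here $B/B_1$ is trivial if $B\leq A_1$, and is
$1\times S$ otherwise.

\emph{(1) Suppose that $B\nleq A_1$, that $S$ is non-abelian, and that
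every epimorphism $M\epi S$ extends to $P$.}
Let $L\ne1$ be a finite quotient of $P/M\iso N/D$. By
Lemmas~\ref{lem:lift}, \ref{lem:wreath} and~\ref{lem:simple}(i), the map
$P\to L$ lifts to $f:P\to S\wr L$ with $f(N)=S\wr L$. The subgroup $f(M)$
is normal and lies in the minimal normal subgroup $S^L$. If $f(M)=S^L$,
then the kernel of $\pi_Lf:M\epi S$ is not normal in $P$, contrary to our
assumption. Thus $f(M)=1$.

Let $G=A\wr_BL$. Then $G/B_1^L\iso Q\times(S\wr L)$. The homomorphism
$(q,f)$ maps $N$ onto this group and maps $D$ onto $Q\times1$. The
preimage of $Q\times1$ in $G$ is mapped onto $A_1$ by $\pi_L$. By
Lemma~\ref{lem:test}(i) for $N$, with $J=B_1^L$ and $\eta=\pi_L$, we have
$G\in\F_2$ if and only if $(A_1,B_1)$ is good. By Lemma~\ref{lem:test}(ii)
for $N$, we have $G\in\F_2$ if and only if $(A,B)$ is good.

\emph{(2) The remaining cases.}
Here $S\in\Sigma$, so there is $a:M\epi S$ with $a(D)=1$. We can choose
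$q$ and an epimorphism $e:M\epi S$ so that
\[
 (q,e)(D)=Q\times S,\qquad B_{(q,e)}=B/B_1 .
\]
If $B\leq A_1$, this is the admissibility of $(A,B)$. If $S$ is abelian,
then $B\nleq A_1$, and Lemma~\ref{lem:linear}(ii) gives $e$ with $e(D)=S$.
Otherwise some epimorphism $M\epi S$ does not extend to $P$, and
\eqref{eq:nonextend} applies.

Put $G=A\wr_{B_1}S$, $G_1=A_1\wr_{B_1}S$ and $J=B_1^S$. Then
\[
 G/J=Q\times S\times S,\qquad G_1/J=Q\times1\times S,
\]
where the last factor is the top group. Identify $G_1/J$ with $Q\times S$,
and define $B_2\normal G_1$ by $B_2/J=B_{(q,e)}$. We claim that
\begin{align*}
 (A,B)\text{ is good}
 &\iff G\in\F_1
 \iff (G_1,B_2)\text{ is good}\\
 &\iff G_1\in\F_1
 \iff (A_1,B_1)\text{ is good}.
\end{align*}
The first and last equivalences are Lemma~\ref{lem:test}(ii), for $(q,e)$
and for $q$. The second is Lemma~\ref{lem:test}(i) for
$(q,a,e):M\epi G/J$, and the third is Lemma~\ref{lem:test}(i) for
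$(q,e):M\epi G_1/J$. In both of these, $\eta$ is the identity map of
$G_1$.
\end{proof}

\begin{lemma}\label{lem:enlarge}
Let $(A,B)$ be admissible, and let $B\leq\widetilde B\normal A$, where
$S=\widetilde B/B$ is simple and $S\notin\Lambda$. Then
$(A,\widetilde B)$ is admissible and $(A,B)\sim(A,\widetilde B)$.
\end{lemma}

\begin{proof}
Admissibility is clear. Write $A/B=Q\times S$, where $Q=A_1/B$. If
$S\in\Sigma$, then Lemma~\ref{lem:remove} gives
$(A,B)\sim(A_1,B)\sim(A,\widetilde B)$.

Otherwise some $e:M\epi S$ does not extend to $P$. Choose
$(q,q_1):P\to Q\times S$ surjective on $D$, and a finite quotient $K\ne1$
of $M/D$. Apply Lemma~\ref{lem:test}(ii) with $J=B$, once to $(q,q_1)$ and
once to $(q,e)$, using \eqref{eq:nonextend}. Each of the two pairs is good
exactly when $A\wr_BK\in\F_1$.
\end{proof}

Let $\X$ be the class of finite groups which have all their composition
factors in $\Sigma\cup\Lambda$ and have no quotient in $\Lambda$. It is a
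formation, because a non-abelian simple quotient of a subdirect product is
a quotient of one of the factors. It contains $\Sigma$, so $\X\ne(1)$.

\begin{proposition}\label{prop:absorb}
Under the assumptions \eqref{eq:standing}, one has $\F_1=\F_1\X$. In
particular, $\F_1$ is not right-reduced.
\end{proposition}

\begin{proof}
For a finite group $G$, let $B(G)$ be the intersection of the normal
subgroups with quotient in $\Lambda$.

\emph{(1) The pair $(G,B(G))$ is admissible, and it is good if and only if
$G\in\F_1$.}
Choose $\lambda:M\epi G/G^*$, and write $\lambda(D)=E/G^*$. Consider those
simple factors of $G/G^*$ for which the corresponding component of
$\lambda$ is non-trivial on $D$ and extends to $P$. Let $B_0$ be the
kernel of the projection of $G$ onto their product. Then $(G,B_0)$ is
admissible. By Lemmas~\ref{lem:test}(i) and~\ref{lem:simple}(iii),
$G\in\F_1$ if and only if $(E,E\cap B_0)$ is good.

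The group $G/E$ is a semisimple quotient of $M/D$, so its composition
factors lie in $\Sigma$. Repeated use of Lemma~\ref{lem:remove} gives
$(G,B_0)\sim(E,E\cap B_0)$. By the definition of $\Lambda$, we have
$B_0\leq B(G)$, and no simple factor of $B(G)/B_0$ lies in $\Lambda$.
Repeated use of Lemma~\ref{lem:enlarge} now proves (1).

\emph{(2) If $Y=G^\X$, then $(G,B(G))\sim(Y,Y\cap B(G))$.}
Since $G/Y$ has no quotient in $\Lambda$, we have $YB(G)=G$. Let $A>A_1$
be consecutive terms of a composition series from $G$ down to $Y$. Then
$A/A_1\in\Sigma\cup\Lambda$. Also $A=A_1(A\cap B(G))$, so that
$A\cap B(G)\nleq A_1$. Thus Lemma~\ref{lem:remove} applies at every step.

\emph{(3) $Y\cap B(G)=B(Y)$.}
As $Y/(Y\cap B(G))\iso G/B(G)$, we have $B(Y)\leq Y\cap B(G)$. Conversely,
let $Y/Y_1\in\Lambda$, and let $Y_0$ be the core of $Y_1$ in $G$. Then
$Y/Y_0$ is a direct power of $Y/Y_1$ whose factors are permuted
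transitively by $G$, so it is a chief factor of $G$. The group $G/Y_0$
does not lie in $\X$, although its composition factors lie in
$\Sigma\cup\Lambda$. Hence $G/G_1\in\Lambda$ for some normal subgroup
$G_1\geq Y_0$. Since $G/Y\in\X$, we have $Y\nleq G_1$, and therefore
$Y\cap G_1=Y_0$. So $Y\cap B(G)\leq Y_0\leq Y_1$, as required.

By (1)--(3), $G\in\F_1$ if and only if $G^\X\in\F_1$.
\end{proof}

\section{Refinement of factorizations and the proof of Theorem A}\label{sec:A}

\begin{proposition}\label{prop:refine}
Let $\F_1\HH_1=\F_2\HH_2$, where $\F_1$, $\F_2$ are right-reduced and
$\HH_1$, $\HH_2$ are left-reduced. Then, after interchanging the indices
if necessary, there is a formation $\mathfrak Y$ such that
\[
 \HH_1=\mathfrak Y\HH_2,\qquad\F_2=\F_1\mathfrak Y.
\]
\end{proposition}

\begin{proof}
The subgroups $M=\Gamma^{\HH_1}$ and $N=\Gamma^{\HH_2}$ are free by
Lemma~\ref{lem:free}, and $M^{\F_1}=N^{\F_2}$. By
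Proposition~\ref{prop:absorb}, they are comparable; say $M\leq N$.

Let $\alpha\in\Aut(N)$. Since $M^{\F_1}=N^{\F_2}$ is characteristic in
$N$, we have $\alpha(M)^{\F_1}=M^{\F_1}$. Both $M$ and $\alpha(M)$ are
free normal subgroups of $N\iso\Gamma$. So Proposition~\ref{prop:absorb},
applied inside $N$, shows that $M$ and $\alpha(M)$ are comparable.

We claim that, for a finite group $G$, the subgroup $f(M)$ is the same for
all epimorphisms $f:N\epi G$. First suppose that $(f,h):N\to G\times G$ is
surjective. By (F1), there is $\alpha\in\Aut(N)$ with $f\alpha=h$ and
$h\alpha=f$. If $\alpha(M)\leq M$, then
\[
 h(M)=f\alpha(M)\leq f(M)=h\alpha(M)\leq h(M).
\]
If $\alpha(M)\geq M$, the inclusions are reversed. In either case
$f(M)=h(M)$. Now let $f_1,f_2:N\epi G$ be arbitrary. By (F1), there is $h$
such that both $(f_1,h)$ and $(f_2,h)$ are surjective, and the claim
follows.

Let $\mathfrak Y$ consist of those $G$ for which $f(M)=1$. By the claim,
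$\mathfrak Y$ is closed under quotients and subdirect products, and an
open normal subgroup $U$ of $N$ contains $M$ exactly when
$N/U\in\mathfrak Y$. Hence $M=N^{\mathfrak Y}$, that is,
$\HH_1=\mathfrak Y\HH_2$. Finally,
$N^{\F_2}=M^{\F_1}=N^{\F_1\mathfrak Y}$ and $N$ is free, so
$\F_2=\F_1\mathfrak Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We allow empty products and use induction on $r+s$. A non-empty product of
non-trivial formations contains its last factor, so it is non-trivial.
This settles the case $rs=0$.

Let $r,s\geq1$. The formations $\F_1$ and $\HH_1$ are right-reduced, and
the products $\F_2\cdots\F_r$ and $\HH_2\cdots\HH_s$ are left-reduced by
Lemma~\ref{lem:free}. By Proposition~\ref{prop:refine} and symmetry, we
may assume that
\[
 \HH_1=\F_1\mathfrak Y,\qquad
 \F_2\cdots\F_r=\mathfrak Y\HH_2\cdots\HH_s
\]
for some formation $\mathfrak Y$. Since $\HH_1$ is indecomposable and
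$\F_1\ne(1)$, we have $\mathfrak Y=(1)$. Thus $\F_1=\HH_1$, and the
induction hypothesis applies to the remaining factors.
\end{proof}

\section{Formations satisfying a law and the proof of Theorem B}\label{sec:B}

Let $\ell(\F)$ be the least length of a non-empty reduced word which is a
law of $\F$, and put $\ell(\F)=\infty$ if there is none. Thus
$\ell((1))=1$.

\begin{lemma}\label{lem:length}
If $\ell(\HH)<\infty$ and $\F\ne(1)$, then $\ell(\F\HH)>\ell(\HH)$. In
particular, a formation satisfying a law is left-reduced.
\end{lemma}

\begin{proof}
Let $w$ be a non-empty reduced word in $x_1,x_2,\dots$ of length at most
$\ell(\HH)$. No proper non-empty subword of $w$ is a law of $\HH$. Taking
a direct product, we find $K\in\HH$ and a substitution
$x_j\mapsto k_j\in K$ under which all these subwords are non-trivial.
Consider the Cayley graph with an edge $(k,x_j)$ from $k$ to $kk_j$ for
all $k$ and $j$. The path from $1$ labelled $w$ repeats no vertex, except
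that its ends may coincide. As $w$ is reduced, it repeats no edge.

Let $(k,x_i)$ be an edge of this path, and let $S\in\F$ be simple. Take
$1\ne\phi\in S^K$ supported at $k$. In $S\wr K$, substitute $\phi k_i$ for
$x_i$, and $k_j$ for $x_j$ when $j\ne i$. The base component of the value
of $w$ has first coordinate $\phi(k)^{\pm1}\ne1$. The $\HH$-residual of
$S\wr K$ is a normal subgroup of $S^K$, so $S\wr K\in\F\HH$. Hence $w$ is
not a law of $\F\HH$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that $u$ and $v$ are non-trivial laws of $\F$ and $\HH$.
Substituting copies of $v$ in disjoint sets of variables for the variables
of $u$, we get a non-trivial law of $\F\HH$. So the formations satisfying
a law form a monoid.

Let $\F\ne(1)$ belong to it, and let $\F=\F_1\cdots\F_r$ with all
$\F_i\ne(1)$. Each product $\F_i\cdots\F_r$ is contained in $\F$, and so
satisfies a law. Lemma~\ref{lem:length} gives $r<\ell(\F)$. Take $r$ as
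large as possible. Then every $\F_i$ is indecomposable.

Next, $\HH=\F_{i+1}\cdots\F_r$ is left-reduced, so $\Gamma^\HH$ is free.
Therefore every group in $\F_i$ is a quotient of the subgroup
$\Gamma^\HH/\Gamma^{\F_i\HH}$ of $\Gamma/\Gamma^{\F_i\HH}$, and so
satisfies the laws of $\F$. Thus the monoid is generated by its
indecomposable members. They generate it freely by Theorem~\ref{thm:A}.
\end{proof}

\appendix
\section{The hypotheses in Theorem B and Proposition~\ref{prop:refine}}\label{app}

The first example shows that the existence question in Problem~18.93 has a
negative answer, with indecomposability understood as in this paper.

\begin{example}\label{ex:existence}
The formation $\F=\NN_3\form(C_2)$ is contained in the saturated formation
generated by $S_3$, as the local definition of the latter shows (see
\cite[Chapter~IV]{DH}). It is not idempotent, since
$C_4\in\F\F\setminus\F$. However, $\NN_3\F=\F$, so $\F$ is not
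left-reduced. By Lemma~\ref{lem:free}, $\F$ is not a product of
indecomposable formations.
\end{example}

The next two examples show that both hypotheses of
Proposition~\ref{prop:refine} are needed.

\begin{example}
The $\NN_3$-residual of a finite group has no quotient of order $3$, so
\[
 \form(C_6)\NN_3=\form(C_2)\NN_3 .
\]
Let $\F$ be either of the left factors. If a formation $\mathfrak Y$
contains a simple group $S$, then $\F\mathfrak Y$ contains the non-abelian
group $C_2\wr S$. Hence both left factors are right-reduced, and neither
is a right multiple of the other.
\end{example}

\begin{example}
Let $p$ be odd, and let $E$ be the non-abelian group of order $p^3$ and
exponent $p$. Then
\[
 \NN_p\form(C_{p^2})=\NN_p=\NN_p\form(E).
\]
The right factors are left-reduced by Lemma~\ref{lem:length}. They are
incomparable, so neither is a left multiple of the other.
\end{example}

\end{document}
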